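\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[formula]{Definition}
\newtheorem{example}[formula]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\K}{{\mathbb K}}
\newcommand{\fb}{{\mathfrak b}}

\begin{document}

\title[Stable cycles and Buchstaber's conjecture]
{Stable cycles of vector fields on the line and Buchstaber's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{17B56; 55S30}
\keywords{Massey products, formal vector fields, formal connection,
stable cycle, cohomology}

\begin{abstract}
Let $L_1$ be the Lie algebra of formal vector fields on the line with
a zero of order at least two at the origin. Buchstaber conjectured
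that non-trivial Massey products generate $H^*(L_1)$ from $H^1(L_1)$.
Millionshchikov proved this by means of singular vectors in Verma
modules over the Virasoro algebra. We give an elementary proof of his
theorem which assumes only the Betti numbers of $L_1$ found by
Goncharova. The Massey products are evaluated directly on cycles
given by the cube of the Vandermonde determinant.
\end{abstract}

\maketitle

\section*{Introduction}

The Lie algebra $L_1$ enters complex cobordism through a theorem of
Buchstaber and Shokurov \cite{BuSho}: its enveloping algebra is the
real Landweber--Novikov algebra. Goncharova \cite{G} showed that
$H^k(L_1)$ is two-dimensional for each $k\ge1$, and the weights of her
classes force all their products to vanish. Buchstaber conjectured
that these classes can nevertheless be reached from $H^1(L_1)$ by
Massey products that do not contain zero.

Feigin, Fuchs and Retakh \cite{FeFuRe} reached all of them by products
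that do contain zero. Artel'nykh \cite{Artel} announced non-trivial
products for some of the classes. The conjecture was settled by
Millionshchikov \cite{Mill}; see also the survey \cite{LiMill}. He
identifies a Massey product with a differential in the spectral
sequence of a special $L_1$-module. This differential is computed from
the free resolution of Feigin--Fuchs and Rocha-Caridi--Wallach
\cite{FeFu,RochWall} and the Benoit--Saint-Aubin formula for singular
Virasoro vectors \cite{BenSA}. The indeterminacy is controlled by a
classification result for thread modules (extended in \cite{Mill2}),
which rests on a presentation of $L_1$ by generators and relations.

This article contains a direct proof of Millionshchikov's result,
Theorem~\ref{main}: {\it two series of non-trivial Massey products
generate $H^*(L_1)$ from $e^1,e^2\in H^1(L_1)$}. The only theorem we
quote is Goncharova's, which is already needed for the statement. We
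use no Verma modules, singular vectors, resolutions or spectral
sequences.

The formal connection of Section~\ref{S_conn} is that of \cite{Mill}.
We write it as the action of $L_1$ on Laurent polynomials modulo
constants, and in this basis its rigidity follows from three short
recurrences. The proof of non-triviality occupies
Sections~\ref{S_stable} and~\ref{S_eval}. We add up the unknown forms
of a defining system and restrict their sum to the vector fields
vanishing at $0$ and $1$. There the defining equations become linear
relations between the values of this sum on explicit polynomials, and
an induction on the number of variables (Lemma~\ref{key}) shows that
the value we need is not zero.

Three of the ideas are borrowed from older work. Cycles divisible by
the cube of the Vandermonde determinant are the stable cycles of
Gelfand, Feigin and Fuchs \cite{GeFeFu}; see also \cite{Fu,W}. The
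passage to vector fields vanishing at two points comes from Feigin and
Fuchs \cite{FeFu80}. The way Lemma~\ref{key} raises an exponent by one
was suggested by Aomoto's proof of Selberg's formula \cite{Ao}.

The first series of products depends on integers $m,n$ with
$m+n=2k-1$, whose range is not specified in \cite{Mill}. For $k\ge2$
we take $m,n\ge1$. The restriction cannot be dropped:
Example~\ref{ends} shows that for $k=2$ both products with $mn=0$
contain zero.

\section{Cohomology of the Lie algebra $L_1$}

Let $\K$ be a field of characteristic zero. We represent the vector
field $f(z)\,z\frac{d}{dz}$ by the polynomial $f$. Thus $L_0=\K[z]$ is
a Lie algebra with basis $e_i=z^i$, $i\ge0$, and bracket
$$
[f,g]=z(fg'-f'g),\qquad [e_i,e_j]=(j-i)e_{i+j},
$$
and $L_1=z\K[z]$. Let $e^i(f)$ be the coefficient of $z^i$ in $f$. By
a form we mean an element of $\Lambda^*(e^1,e^2,\dots)$. The forms are
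the continuous cochains of the formal completion of $L_1$, and
$H^*(L_1)$ is their cohomology with respect to the differential
\begin{equation}\label{d}
de^n=\sum_{i+j=n,\ i,j\ge1} j\,e^i\wedge e^j .
\end{equation}
The monomial $e^{i_1}\wedge\dots\wedge e^{i_k}$ has {\it weight}
$i_1+\dots+i_k$, and $d$ preserves weights. We say that a form has
weight $<w$ if all its homogeneous components do. Put
$w_\pm(k)=\frac12(3k^2\pm k)$, so that
$$
w_+(k)=w_-(k)+k,\qquad w_-(k+1)=w_+(k)+2k+1 .
$$

\begin{theorem}[Goncharova \cite{G}]\label{Gon}
For $k\ge1$ the component of weight $w$ of $H^k(L_1)$ is
one-dimensional if $w=w_\pm(k)$, and is zero otherwise.
\end{theorem}

We write $g^k_\pm$ for any non-zero class in $H^k(L_1)$ of weight
$w_\pm(k)$. For instance, $g^1_-=e^1$ and $g^1_+=e^2$, and these two
forms span the space of closed $1$-forms.

\section{Massey products and formal connections}

We shall study the products
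\begin{equation}\label{product}
\langle\underbrace{e^1,\dots,e^1}_m,e^2,
\underbrace{e^1,\dots,e^1}_n,g\rangle,\qquad g\in H^k(L_1),
\quad m,n\ge0 .
\end{equation}
It is convenient to rescale the arguments and to put
$$
M_{m,n}(g)=\langle me^1,\dots,2e^1,e^1,\,-e^2,\,
-2e^1,\dots,-(n+1)e^1,\,g\rangle .
$$
Rescaling the entries of a defining system shows that $M_{m,n}(g)$ is
the set (\ref{product}) multiplied by $(-1)^{n+1}m!\,(n+1)!$. We spell
out the usual definition \cite{K} for this product, with the signs of
\cite{BaTa,Mill} and with the index set
$$
J=\{-n-1,\dots,-1,1,\dots,m+1\}.
$$
Note that $-1$ and $1$ are neighbours in $J$.

\begin{definition}
A {\it formal connection} is a strictly lower triangular matrix
$A=(\alpha_{pq})_{p,q\in J}$ of $1$-forms such that $dA=A\wedge A$ and
$\alpha_{pq}=q\,e^{p-q}$ whenever $p>q$ are neighbours in $J$. A
{\it defining system} for $M_{m,n}(g)$ consists of a formal connection
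and $k$-forms $\Omega_p$, $p\in J$, $p\le m$, such that
$\Omega_{-n-1}$ represents $g$ and
\begin{equation}\label{system}
d\Omega_p=R_p,\qquad\text{where}\quad
R_p=\sum_{q<p}\alpha_{pq}\wedge\Omega_q .
\end{equation}
Its {\it related cocycle} is $c=R_{m+1}$. The product $M_{m,n}(g)$ is
the set of the classes of all related cocycles. It is {\it defined} if
it is not empty, and {\it non-trivial} if, in addition, it does not
contain zero.
\end{definition}

\section{The standard connection and its rigidity}\label{S_conn}

Put $\alpha_{pq}=q\,e^{p-q}$ for all integers $p>q$. By (\ref{d}),
\begin{equation}\label{MC}
\sum_{q<r<p}\alpha_{pr}\wedge\alpha_{rq}
=q\sum_{i+j=p-q}(q+j)\,e^i\wedge e^j=d\alpha_{pq}.
\end{equation}
Since $\alpha_{p0}=0$, the index $0$ may be omitted from the sum. So
the entries with $p,q\in J$ make up a formal connection, which we call
{\it standard}.

\begin{remark}
This is the matrix of the action $e_iz^q=qz^{q+i}$ on
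$\K[z,z^{-1}]/\K$. In the basis $f_q=z^q$ for $q>0$, $f_q=z^q/q$ for
$q<0$, this module becomes the module $\tilde M_{\ne0}$ of
\cite{Mill}.
\end{remark}

For the standard connection $R_p$ makes sense for every integer $p$,
including $p=0$. If (\ref{system}) holds for all non-zero indices
below $p$, then $R_p$ is closed, because (\ref{MC}) gives
$dR_p=\sum_{r<p}\alpha_{pr}\wedge(R_r-d\Omega_r)$. Start from a
cocycle $\Omega_{-n-1}$ of weight $w$, put $s=w+n+1$, and solve
(\ref{system}) successively for forms $\Omega_p$ of weight $s+p$. By
Theorem~\ref{Gon},
\begin{equation}\label{solvable}
d\Omega_p=R_p\ \text{ is solvable whenever }\ s+p\ne w_\pm(k+1).
\end{equation}
A defining system obtained in this way will be called
{\it homogeneous}. Its related cocycle has weight $s+m+1$.

\begin{lemma}\label{rigid}
Let $m,n\ge1$ or $m+n=1$. For every formal connection and all $p>q$ in
$J$, the form $\alpha_{pq}-q\,e^{p-q}$ has weight $<p-q$.
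\end{lemma}

\begin{proof}
Closed $1$-forms have weight $\le2$, so induction on $p-q$ shows that
$\alpha_{pq}$ has weight $\le p-q$. Write its component of weight
$p-q$ as $q\,u_{pq}e^{p-q}$. We know that $u_{pq}=1$ for neighbours
and must prove it for all $p>q$. Let $r\ne r'$ lie strictly between
$q$ and $p$, with $r+r'=p+q$. The coefficients of
$e^{p-r}\wedge e^{r-q}$ in $dA=A\wedge A$ give
\begin{equation}\label{u}
(r-r')\,u_{pq}=r\,u_{pr}u_{rq}-r'\,u_{pr'}u_{r'q},
\end{equation}
where a term with $r=0$ or $r'=0$ is absent. These equations are
satisfied by $u\equiv1$, and they determine $u_{pq}$ recursively for
$p-q\ge3$. It remains to treat $u_{p,p-2}$ for $p\ge3$ and for
$p\le-1$.

If $m+n=1$, there are no such entries. Otherwise $\pm2\in J$. Taking
$(q,r,r')=(-1,p-1,0)$, $(-2,p-1,-1)$, $(-2,p-2,0)$ in (\ref{u}), we get
\begin{align*}
u_{p,-1}&=u_{p-1,-1} && (p\ge2),\\
p\,u_{p,-2}&=(p-1)\,u_{p-1,-2}+u_{p,-1} && (p\ge1),\\
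u_{p,-2}&=u_{p,p-2}\,u_{p-2,-2} && (p\ge3).
\end{align*}
The first line gives $u_{p,-1}=1$, the second $u_{p,-2}=1$, and the
third $u_{p,p-2}=1$ for $p\ge3$. The case $p\le-1$ follows by the
symmetry $u_{pq}\mapsto u_{-q,-p}$, which preserves (\ref{u}) and
interchanges $m$ and $n$.
\end{proof}

\begin{corollary}\label{indet}
Let $m,n\ge1$ or $m+n=1$, and let $c^0$ be the related cocycle of a
homogeneous system for $M_{m,n}(g^k_+)$. Then, for each $t\in\K$,
every element of $M_{m,n}(g^k_++tg^k_-)$ differs from $[c^0]$ by a
class of weight $<w_+(k)+m+n+2$.
\end{corollary}

\begin{proof}
Let $\Omega^0_p$ be the forms of the homogeneous system and
$s=w_+(k)+n+1$. Take any defining system $(A,\Omega_p)$ for
$M_{m,n}(g^k_++tg^k_-)$. For a $(k-1)$-form $\beta$, the substitution
\begin{equation}\label{gauge}
\Omega_p\mapsto\Omega_p-d\beta,\qquad
\Omega_r\mapsto\Omega_r+\alpha_{rp}\wedge\beta\quad(r>p)
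\end{equation}
adds $d(\alpha_{rp}\wedge\beta)$ to $R_r$ for $r>p$. Hence it gives a
defining system with the same class $[c]$.

We arrange, by induction on $p$, that $\Omega_p-\Omega^0_p$ has weight
$<s+p$. If this holds for the indices below $p$, then $R_p-R^0_p$ has
weight $<s+p$ by Lemma~\ref{rigid}. So the part of
$\Omega_p-\Omega^0_p$ of weight $\ge s+p$ is closed. It is also exact:
for $p=-n-1$ because $[\Omega_p-\Omega^0_p]=tg^k_-$, and for larger
$p$ because $s+p>w_+(k)$. We remove it by (\ref{gauge}). At the end
$c-c^0=R_{m+1}-R^0_{m+1}$ has weight $<s+m+1$.
\end{proof}

\section{Stable cycles and symmetric polynomials}\label{S_stable}

Identify the chain $f_1\wedge\dots\wedge f_k\in\Lambda^kL_0$ with the
skew-symmetric polynomial $\det(f_i(z_j))$. A form of weight $w$,
evaluated on such a polynomial, sees only its component of degree $w$.
An element $\xi\in L_0$ acts on chains by
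$$
\xi\cdot F=\sum_i z_i\bigl(\xi(z_i)\,\partial_iF-\xi'(z_i)F\bigr),
\qquad \partial_i=\partial/\partial z_i .
$$
The boundary operator
$$
\delta(f_1\wedge\dots\wedge f_k)=\sum_{i<j}(-1)^{i+j-1}
[f_i,f_j]\wedge f_1\wedge\dots\hat f_i\dots\hat f_j\dots\wedge f_k
$$
satisfies $\delta(\xi\wedge F)=\xi\cdot F-\xi\wedge\delta F$. Expanding
the determinant, one sees that $\delta F$ is, up to a constant factor,
the skew-symmetrization of $z_2(\partial_2F-\partial_1F)|_{z_1=z_2}$.
Therefore every chain divisible by $\Delta^3$, where
$\Delta=\prod_{i<j}(z_j-z_i)$, is a cycle. Such cycles are called
{\it stable}.

Let $\fb=(1-z)\K[z]\subset L_0$ be the subalgebra of vector fields
vanishing at $0$ and $1$. Its chains are the skew-symmetric
polynomials divisible by $\prod_i(1-z_i)$. For integers $k,a\ge0$
consider the stable cycles
$$
Z_{k,a}=\Delta^3\,(z_1\cdots z_k)^a,\qquad
W_{k,a}=Z_{k,a}\prod_{i=1}^k(1-z_i)\in\Lambda^k\fb .
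$$
The cycles $Z_{k,1}$ and $Z_{k,2}$ lie in $\Lambda^kL_1$ and have
degrees $w_-(k)$ and $w_+(k)$. Moreover,
\begin{equation}\label{W}
\begin{gathered}
W_{k,a}=Z_{k,a}+\dots+(-1)^kZ_{k,a+1}\qquad(k\ge1),\\
W_{k+1,0}(0,z_1,\dots,z_k)=W_{k,3},
\end{gathered}
\end{equation}
where the dots stand for terms of intermediate degrees.

For $\xi\in\fb$ and a symmetric polynomial $P$ we have
$\xi\cdot(W_{k,a}P)=W_{k,a}\,T^{k,a}_\xi P$, where
\begin{align*}
T^{k,a}_\xi={}&\sum_i z_i\xi(z_i)\partial_i
+3\sum_{i<j}\frac{z_i\xi(z_i)-z_j\xi(z_j)}{z_i-z_j}\\
&+\sum_i\Bigl(a\,\xi(z_i)-\frac{z_i\xi(z_i)}{1-z_i}-z_i\xi'(z_i)\Bigr).
\end{align*}
This operator preserves symmetric polynomials and raises the degree by
at most $\deg\xi$. When $z_k=0$, the pair $(i,k)$ contributes
$3\xi(z_i)$, and the term $i=k$ of the last sum contributes $a\xi(0)$.
Hence
\begin{equation}\label{restrict}
\bigl(T^{k,a}_\xi P\bigr)\big|_{z_k=0}
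=\bigl(T^{k-1,a+3}_\xi+a\,\xi(0)\bigr)\bigl(P|_{z_k=0}\bigr).
\end{equation}

\begin{lemma}\label{identity}
Let $\xi_j=z^j(1-z)$, and let $\sigma_0=1,\sigma_1,\dots,\sigma_k$ be
the elementary symmetric polynomials in $z_1,\dots,z_k$. Then
$$
\sum_{j=0}^k(-1)^j(2j+a-1)\,T^{k,a}_{\xi_j}\sigma_{k-j}=0 .
$$
\end{lemma}

\begin{proof}
Put $\chi(y)=\prod_i(z_i-y)=\sum_j(-y)^j\sigma_{k-j}$ and
$B=2y\chi'(y)+(a-1)\chi(y)$. The left-hand side, multiplied by
$W_{k,a}$, is
$$
\sum_i z_i\,(\partial_i-\partial_y)
\bigl((1-y)\,B\,W_{k,a}\bigr)\Big|_{y=z_i}.
$$
We show that each summand vanishes. Fix $i$, and write $z=z_i$ and
$\chi(y)=(y-z)h(y)$, where the polynomial $h$ does not depend on $z$.
Up to a factor independent of $y$ and $z$, we have
$W_{k,a}=(1-z)z^ah(z)^3$. The derivation $\partial_z-\partial_y$
annihilates $(1-y)(1-z)$ at $y=z$, so it suffices to consider
$Bz^ah(z)^3$. From
$$
B=2yh(y)+(y-z)\bigl(2yh'(y)+(a-1)h(y)\bigr)
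$$
we find that $B=2zh$ and $(\partial_z-\partial_y)B=-2ah-6zh'$ at
$y=z$. Thus
$$
(\partial_z-\partial_y)\bigl(Bz^ah(z)^3\bigr)\big|_{y=z}
=-(2ah+6zh')\,z^ah^3+2zh\,(z^ah^3)'=0 .
$$
\end{proof}

\begin{lemma}\label{key}
Let $k,a\ge0$ and $s>\deg Z_{k,a}$ be integers. Let $\mu$ be a linear
functional on the symmetric polynomials of degree $\le k$ in
$z_1,\dots,z_k$ such that
$$
\mu\bigl(T^{k,a}_\xi P\bigr)=s\,\xi(0)\,\mu(P)
\qquad\text{for }\ \xi\in\fb,\quad \deg\xi+\deg P\le k .
$$
If $\mu(z_1\cdots z_k)=0$, then $\mu(1)=0$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ the empty product is $1$ and there
is nothing to prove. Let $k\ge1$. Every symmetric polynomial in $k-1$
variables is $P|_{z_k=0}$ for a symmetric $P$ of the same degree. In
degrees $\le k$ the kernel of this restriction is spanned by
$z_1\cdots z_k$. Hence $\mu(P)=\mu'(P|_{z_k=0})$ for a functional
$\mu'$, and (\ref{restrict}) gives
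$$
\mu'\bigl(T^{k-1,a+3}_\xi Q\bigr)=(s-a)\,\xi(0)\,\mu'(Q),
\qquad \deg\xi+\deg Q\le k .
$$
Here $s-a>\deg Z_{k,a}-a=\deg Z_{k-1,a+3}\ge0$.

Apply $\mu'$ to the identity of Lemma~\ref{identity} for $(k-1,a+3)$,
in which $\deg\xi_j+\deg\sigma_{k-1-j}=k$. Since $\xi_j(0)=0$ for
$j>0$, we obtain
$$
(a+2)(s-a)\,\mu'(z_1\cdots z_{k-1})=0 .
$$
So the induction hypothesis applies to $\mu'$, and
$\mu(1)=\mu'(1)=0$.
\end{proof}

\section{Values of Massey products on stable cycles}\label{S_eval}

\begin{proposition}\label{nonzero}
Let $k\ge1$, and let either

{\rm a)} $m+n=2k-1$ with $m,n\ge0$, or

{\rm b)} $(m,n)=(k,2k)$.

\noindent
Then $M_{m,n}(g^k_+)$ has a homogeneous defining system. Its related
cocycle $c$ satisfies $c(Z_{k+1,1})\ne0$ in case {\rm a)} and
$c(Z_{k+1,2})\ne0$ in case {\rm b)}. In particular, $[c]$ is a
non-zero class of weight $w_-(k+1)$ or $w_+(k+1)$, respectively.
\end{proposition}

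\begin{proof}
By induction on $k$ we may assume that $g^k_+(Z_{k,2})\ne0$. Indeed,
$e^2(z^2)=1$, and for $k\ge2$ this follows from case b) for $k-1$.

1) Put $s=w_+(k)+n+1$. In case a) we have $s+m+1=w_-(k+1)$, so by
(\ref{solvable}) the equations (\ref{system}) can be solved for all
$p\le m$, even for $p=0$. In case b) we have $s=w_-(k+1)$ and
$s+m+1=w_+(k+1)$. The equations can then be solved for all $p\le m$
except $p=0$, which is not in $J$, and we put $\Omega_0=0$. In both
cases we obtain a homogeneous system. Let
$$
\Omega=\sum_{p=-n-1}^m\Omega_p,\qquad
E=\sum_{p\ge-n}R_p-d\Omega .
$$
The last sum is infinite, but only finitely many of its terms are
non-zero on a given chain. By construction,
\begin{equation}\label{E}
E=c+\dots\ \text{ in case a)},\qquad
E=R_0+c+\dots\ \text{ in case b)},
\end{equation}
where the dots stand for terms of weight $>s+m+1$. In both cases $E$
has no terms of weight $<w_-(k+1)$.

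2) We restrict $E$ to $\fb$. By the definition of $R_p$,
$$
\sum_pR_p=(e^1+e^2+\dots)\wedge\sum_q q\,\Omega_q,
$$
and $e^1+e^2+\dots=-e^0$ on $\fb$, because $f(1)=0$ for $f\in\fb$. The
differential of $L_0$ sends $e^j$ to $de^j+j\,e^0\wedge e^j$, so that
$$
\Omega\circ\delta=d\Omega+e^0\wedge\sum_q(s+q)\,\Omega_q .
$$
Hence $E=s\,e^0\wedge\Omega-\Omega\circ\delta$ on $\fb$. In other
words,
\begin{equation}\label{Stokes}
E(Y)=s\,\Omega\bigl(Y(0,z_1,\dots,z_k)\bigr)-\Omega(\delta Y),
\qquad Y\in\Lambda^{k+1}\fb .
\end{equation}

3) Let $a=1$ or $2$, and take $Y=\xi\wedge(W_{k,a}P)$ with $\xi\in\fb$,
$P$ symmetric and $\deg\xi+\deg P\le k$. Then
$\deg Y\le w_+(k)+2k<w_-(k+1)$, so $E(Y)=0$. The chain $W_{k,a}P$ is a
cycle divisible by $z_1\cdots z_k$. Therefore
$\delta Y=W_{k,a}T^{k,a}_\xi P$ and
$Y(0,z_1,\dots,z_k)=\xi(0)W_{k,a}P$. Now (\ref{Stokes}) says that
$\mu(P)=\Omega(W_{k,a}P)$ satisfies the relations of Lemma~\ref{key}.
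Since $s>w_+(k)\ge\deg Z_{k,a}$, the lemma yields
$$
\Omega(W_{k,1})\ne0\ \Longrightarrow\ \Omega(W_{k,2})\ne0\
\Longrightarrow\ \Omega(W_{k,3})\ne0 .
$$
The lowest weight in $\Omega$ and the highest degree in $W_{k,1}$ are
both $w_+(k)$. Thus $\Omega(W_{k,1})=(-1)^kg^k_+(Z_{k,2})\ne0$, and
consequently $\Omega(W_{k,3})\ne0$.

4) Take the cycle $Y=W_{k+1,0}$, of degree $w_-(k+1)$. By (\ref{W})
and (\ref{Stokes}),
$$
(-1)^{k+1}E(Z_{k+1,1})=E(W_{k+1,0})=s\,\Omega(W_{k,3})\ne0 .
$$
By (\ref{E}) this proves a), and in case b) it shows that
$R_0(Z_{k+1,1})\ne0$. In case b) take also the cycle $Y=W_{k+1,1}$,
which vanishes when a variable is set to zero. We get
$$
0=E(W_{k+1,1})=R_0(Z_{k+1,1})+(-1)^{k+1}c(Z_{k+1,2}),
$$
so $c(Z_{k+1,2})\ne0$.
\end{proof}

\begin{example}
For $k=1$, in case b), we have $s=5$, $\Omega=e^2-3e^3+3e^4$,
$$
R_0=9\,e^2\wedge e^3-3\,e^1\wedge e^4,\qquad
c=3\,(e^2\wedge e^5-3\,e^3\wedge e^4).
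$$
Here $R_0(Z_{2,1})=5\,\Omega(z^3-z^4)=-30$ and $c(Z_{2,2})=30$.
\end{example}

\section{Main theorem}

\begin{theorem}[Millionshchikov \cite{Mill}]\label{main}
Two series of non-trivial Massey products generate $H^*(L_1)$ from the
basis $g^1_-=e^1$, $\tilde g^1_+=e^2$ of $H^1(L_1)$. Namely, let
$k\ge1$ and let $g^k_-,\tilde g^k_+$ be any basis of $H^k(L_1)$ whose
first element has weight $w_-(k)$.

{\rm 1)} Let $m+n=2k-1$, with $m,n\ge1$ if $k\ge2$. The $(2k+1)$-fold
product
$$
\langle\underbrace{e^1,\dots,e^1}_m,e^2,
\underbrace{e^1,\dots,e^1}_n,\tilde g^k_+\rangle
$$
is defined and consists of a single non-zero class $g^{k+1}_-$, of
weight $w_-(k+1)$.

{\rm 2)} The $(3k+2)$-fold product
$$
\langle\underbrace{e^1,\dots,e^1}_k,e^2,
\underbrace{e^1,\dots,e^1}_{2k},\tilde g^k_+\rangle
$$
is defined and is an affine line $g^{k+1}_++\K g^{k+1}_-$, where
$g^{k+1}_+$ is a non-zero class of weight $w_+(k+1)$. Hence it is
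non-trivial, and each of its elements $\tilde g^{k+1}_+$ completes
$g^{k+1}_-$ to a basis of $H^{k+1}(L_1)$.

In particular, for $k=1$ we have
$\langle e^1,e^2,e^2\rangle=\{g^2_-\}$ and
$\langle e^1,e^2,e^1,e^1,e^2\rangle=g^2_++\K g^2_-$.
\end{theorem}

\begin{proof}
Write $\tilde g^k_+=g^k_++tg^k_-$ with $g^k_+\ne0$, and replace the
products by their non-zero multiples $M_{m,n}(\tilde g^k_+)$. All
defining systems constructed below have the standard connection. For
these the equations (\ref{system}) are linear in the forms $\Omega_p$,
and a solution may be extended by zero to smaller indices. In view of
Proposition~\ref{nonzero}, $M_{m,n}(\tilde g^k_+)$ is therefore
defined as soon as there is such a system for $M_{m,n}(g^k_-)$.

1) A homogeneous system for $M_{m,n}(g^k_-)$ exists by
(\ref{solvable}), since its forms have weights at most
$w_-(k)+2k<w_-(k+1)$. So the product is defined. There are no non-zero
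classes of weight $<w_-(k+1)$ in $H^{k+1}(L_1)$. By
Corollary~\ref{indet}, the only element of the product is the non-zero
class of Proposition~\ref{nonzero}~a).

2) Start from a homogeneous cocycle $\Omega_{-2k-1}$ representing
$g^k_-$. The weight of $R_p$ is $w_-(k+1)+p-k$, so (\ref{system}) can
be solved for $p<k$. In the last equation, $R_k$ is a cocycle of
weight $w_-(k+1)$. The homogeneous system for $M_{k-1,k}(g^k_+)$ has
indices $-k-1\le p<k$, and its related cocycle spans the cohomology of
this weight by Proposition~\ref{nonzero}~a). Adding a suitable
multiple of that system, we make $R_k$ exact without changing
$\Omega_{-2k-1}$. Hence $\Omega_k$ exists, and
$M_{k,2k}(\tilde g^k_+)$ is defined.

By Corollary~\ref{indet}, this product is contained in the line
$g^{k+1}_++\K g^{k+1}_-$, where $g^{k+1}_+$ is the non-zero class of
Proposition~\ref{nonzero}~b). To its defining system we may add any
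multiple of the homogeneous system for $M_{k,k-1}(g^k_+)$, which has
indices $-k\le p\le k$. By Proposition~\ref{nonzero}~a), this changes
$[c]$ by an arbitrary multiple of $g^{k+1}_-$. So the product is the
whole line.
\end{proof}

For $k\ge2$ and $mn=0$ the same proof shows that
$M_{m,n}(\tilde g^k_+)$, $m+n=2k-1$, is defined and contains a
non-zero class of weight $w_-(k+1)$. The following example, which is
not used above, shows that it may contain zero as well.

\begin{example}\label{ends}
Write $e^{ij}=e^i\wedge e^j$ and $g=e^{25}-3e^{34}$, so that
$[g]=g^2_+$. For any constants $\lambda,\nu$ the forms
$\alpha_{pq}=(q+\lambda(p-q)+\nu)e^{p-q}$, indexed by all integers
$p>q$, satisfy $dA=A\wedge A$; they describe the action on tensor
densities.

For $(m,n)=(0,3)$ take $\lambda=15$, $\nu=-15$. Then
$\alpha_{1,0}=0$, so the index $0$ can be omitted. The forms
\begin{gather*}
\Omega_{-4}=g,\qquad \Omega_{-3}=-2e^{26}+4e^{35},\\
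\Omega_{-2}=3e^{27}-9e^{36}+12e^{45},\qquad
\Omega_{-1}=-2e^{28}+6e^{37}-6e^{46}
\end{gather*}
satisfy (\ref{system}) and give a defining system for
$\langle14e^2,-2e^1,-3e^1,-4e^1,g^2_+\rangle$. Its related cocycle is
$$
14\,(e^2\wedge\Omega_{-1}+2e^3\wedge\Omega_{-2}
+3e^4\wedge\Omega_{-3}+4e^5\wedge\Omega_{-4})=0 .
$$

For $(m,n)=(3,0)$ take $\lambda=5$, $\nu=-4$, so that
$\alpha_{0,-1}=0$, and
\begin{gather*}
\Omega_{-1}=\tfrac75\,g,\qquad
\Omega_1=e^{27}-5e^{36}+10e^{45},\qquad
\Omega_2=e^{28}-4e^{37}+5e^{46},\\
\Omega_3=\tfrac16\,(7e^{29}-31e^{38}+57e^{47}-65e^{56}).
\end{gather*}
This is a defining system for
$\langle4e^1,3e^1,2e^1,5e^2,\frac75g^2_+\rangle$. With
$e_{ijl}=e_i\wedge e_j\wedge e_l$ we have
$Z_{3,1}=e_{147}-3e_{156}-3e_{237}+6e_{246}-15e_{345}$, and
$$
c(Z_{3,1})=38+130+132+240-540=0 .
$$
Since $c$ has weight $12$ and $g^3_-(Z_{3,1})\ne0$, the cocycle $c$ is
exact.
\end{example}

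\end{document}
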